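\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ub}{\bar u}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sound and heat in long-range stochastic harmonic chains]{Sound and heat at all times in stochastic harmonic chains with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

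\begin{abstract}
We study the infinite harmonic chain with couplings $|x|^{-\theta}$ and a noise which conserves momentum and energy. For every $\theta>1$ we prove a law of large numbers for the empirical energy distribution, uniformly over all times $t\ge0$ and over all initial configurations of bounded macroscopic energy. The profile is the energy of a damped wave plus the solution of a fractional heat equation whose source is the dissipation of that wave. This contains the known superballistic and superdiffusive limits of the mean energy, and it gives the $\frac{3}{7-\theta}$-fractional diffusion of heat in the open range $1<\theta\le2$. We also determine how phononic energy turns into heat, and we prove the law of large numbers for the recentered normal modes for every $\theta>1$, without the phononic type condition.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic chains with a conservative noise are among the few models in which anomalous heat transport can be derived rigorously \cite{BBO,JKO,KO}. The positions $q_x$ and momenta $p_x$, $x\in\Z$, follow the Hamiltonian dynamics with local energy
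\begin{equation}\label{eq:ex}
e_x=\frac12p_x^2-\frac14\sum_{z\ne x}\alpha_{x-z}(q_x-q_z)^2,
\end{equation}
and neighboring particles exchange momentum at random with intensity $\gamma>0$. For exponentially decaying $\alpha$, Jara, Komorowski and Olla \cite{JKO} showed that the mean thermal energy solves a $3/4$-fractional heat equation. Komorowski and Olla \cite{KO} added the ballistic motion of the phononic energy and the diffusive spreading of the mean normal modes.

Our subject is the polynomial decay model of Suda \cite{S1,S2},
\[
\alpha_x=-|x|^{-\theta}\quad(x\neq0),\qquad \alpha_0=2\sum_{x\ge1}x^{-\theta},\qquad\theta>1 .
\]
Let $\e^{-1}$ be the spatial scale. The paper \cite{S1} treats initial data of \emph{phononic type}, which are close in $\ell^2$ to a smooth profile. It proves that the momentum, a generalized tension and the mean energy follow a wave equation, which is superballistic for $\theta\le3$. It also studies the recentered normal modes, in the mean for $\theta>2$ and in probability for $2<\theta<4$. The paper \cite{S2} treats data of \emph{thermal type}, whose energy spectrum is bounded in $L^2$. For $\theta>2$ it proves that the mean energy, integrated in time, converges to the solution of a fractional heat equation. The range $1<\theta\le2$ is stated there as an open problem.

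All of these results on the energy concern expectations. Laws of large numbers are known for some diffusive chains, where they rest on fourth moment bounds \cite{GHM,KOS2}. In particular, Komorowski, Olla and Simon \cite{KOS2} recently obtained one, integrated in time, for the pinned chain with velocity flips. They name the momentum conserving case as a further direction.

We obtain the following results, all for every $\theta>1$.

\begin{description}
\item[One law of large numbers for all data and all times]
Let $\ub(t)$ be the average of the configuration over the noise. It solves a damped wave equation. Theorem \ref{thm:energy}, our main result, says that the random energy profile is asymptotically
\[
\text{energy of }\ub(t)\;+\;\int_0^tP_{h(\e)(t-s)}\big[\text{power dissipated by }\ub(s)\big]\,ds ,
\]
where $P_t$ is a fractional heat semigroup and $1/h(\e)$ is the time scale of heat transport. Only a bound on the total energy is assumed, and the supremum over $t\in[0,\infty)$ stands inside the expectation.

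\item[Superballistic waves and superdiffusive heat together]
For a sum of phononic and thermal data, Theorem \ref{thm:mixed} shows that the profile is at all times the sum of the wave energy of \cite{S1} and the solution of the fractional heat equation. The exponent of the Laplacian is $\frac3{7-\theta}$ on the whole range $1<\theta\le3$. The thermal type condition is replaced by the absence of energy below an explicit wave number, whose order is optimal.

\item[The fate of the phononic energy]
The wave eventually leaves every window of size $\e^{-1}$. Theorem \ref{thm:conversion} follows it on a larger spatial scale. It turns into heat at times of order $\e^{-2}$, and this heat diffuses at times of order $\e^{-3}$. These two exponents do not depend on $\theta$.

\item[Normal modes without the phononic type condition]
Theorem \ref{thm:sound} approximates the Fourier modes of the sound waves by damped oscillations, with an explicit error. It yields the law of large numbers for the recentered normal modes under weak convergence of the initial data alone. It also corrects the limiting equations of \cite{S1}; see Remark \ref{rem:correction}.
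\end{description}

The splitting into the mean dynamics and a remainder is taken from \cite{KO,S1}. There the remainder is negligible, while here it carries the heat. We show that its Fourier transform has bounded moments, whatever the initial data. We then apply It\^o's formula to the quadratic form which records where the mean dynamics would dissipate the energy of the present configuration. This is a microscopic analogue of the test functions in Mellet's moments method \cite{M}, and of the random flight picture of phonons in \cite{JKO0}. Quadratic correctors were used for a related model in equilibrium in \cite{BGJ}, and the finite rank of the noise is also central to \cite{JKO}. To control the martingale we prove that the dynamics delocalizes every configuration, so that no fourth moment assumption is needed.

We keep $\gamma>0$ fixed, whereas \cite{JKO,S2} also allow it to vanish with $\e$. Optimal rates and the Gaussian fluctuations around our limits are not addressed.

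Sections \ref{sec:notation} and \ref{sec:dynamics} set up the notation and the model, and Section \ref{sec:results} contains the statements. The proofs occupy Sections \ref{sec:sound}--\ref{sec:limits}. The dispersion relation is analyzed in Appendix \ref{app}.

\section{Notations}\label{sec:notation}

We use angular wave numbers, which are $2\pi$ times those of \cite{S1}. Thus $\T=\R/2\pi\Z$ is identified with $[-\pi,\pi)$, and $\int_\T g:=\frac1{2\pi}\int_{-\pi}^\pi g(k)\,dk$. The Fourier transforms on $\Z$ and $\R$ are
\[
\hat u(k)=\sum_xe^{-ikx}u_x,\qquad \tilde J(\xi)=\int_\R e^{-i\xi y}J(y)\,dy .
\]
The configuration space is $H=\ell^2(\Z;\R^2)$, with norm $\|\cdot\|$. The product $u\cdot w$ is extended \emph{bilinearly} to complex vectors, and $Q^T$ is the corresponding transpose. We write $\sI$ for the $2\times2$ identity matrix and
\[
\sR=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sP=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
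\]
For $g\in\ell^1(\Z)$ we put $\langle g,J\rangle_\e:=\sum_xg_xJ(\e x)$. The space $C_0(\R)$ consists of the continuous functions vanishing at infinity, and $\zeta_R$ is the Riemann zeta function. The constants $c>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may change from line to line. They may depend on $\theta$, $\gamma$ and on fixed test functions or profiles.

\section{The dynamics}\label{sec:dynamics}

\subsection{Dispersion relation and scales}
Let $\omega=\sqrt{\hat\alpha}$ and $\Omega(k)=\sgn(k)\omega(k)$. Put
\[
a=\min\Big\{\frac{\theta-1}2,1\Big\},\qquad c_\theta=-\frac{\pi}{\Gamma(\theta)\cos(\pi\theta/2)},\qquad
C_1=\begin{cases}c_\theta&1<\theta<3,\\1&\theta=3,\\ \zeta_R(\theta-2)&\theta>3.\end{cases}
\]
The time scales of the waves and of the normal modes are $1/j(\e)$ and $1/n(\e)$. They are given, together with a function $\Lambda$, by the following table.
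\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&j(\e)&n(\e)&\Lambda(\zeta)\\\hline
1<\theta<3&\e^{(\theta-1)/2}&\e^{(5-\theta)/2}&\frac{\zeta_R(\theta-2)}{2\sqrt{C_1}}|\zeta|^{(5-\theta)/2}\\
\theta=3&\e(\log\e^{-1})^{1/2}&\e(\log\e^{-1})^{-1/2}&|\zeta|\big(\frac34-\frac12\log|\zeta|\big)\\
3<\theta\le4&\e&\e^{\theta-2}&\frac{c_\theta}{2\sqrt{C_1}}|\zeta|^{\theta-2}\\
\theta>4&\e&\e^2&0
\end{array}
\]
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:omega}
\textup{(i)} The function $\omega$ is even, it is positive and smooth on $\T\setminus\{0\}$, and its Fourier coefficients are absolutely summable.

\textup{(ii)} As $\e\to0$, $\omega(\e\zeta)/j(\e)\to\sqrt{C_1}|\zeta|^a$ in $C^2_{\rm loc}(\R\setminus\{0\})$.

\textup{(iii)} $\big(\omega(\e\zeta)-j(\e)\sqrt{C_1}|\zeta|^a\big)/n(\e)\to\Lambda(\zeta)$ locally uniformly on $\R\setminus\{0\}$.
\end{lemma}

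In particular $\omega(k)\gtrsim|k|$. For small $\e$ let $\kappa(\e)$ be the small positive solution of
\begin{equation}\label{eq:kappa}
\kappa^3=\e\,j(\kappa),\qquad\text{and put}\qquad h(\e):=\kappa(\e)^3,\qquad \sigma:=\frac3{3-a}\in\Big(1,\frac32\Big].
\end{equation}
A phonon of wave number $\kappa(\e)$ has mean free path of order $\e^{-1}$. We have $h(\e)=\e^{6/(7-\theta)}$ for $\theta<3$, $h(\e)\asymp\e^{3/2}(\log\e^{-1})^{3/4}$ for $\theta=3$, and $h(\e)=\e^{3/2}$ for $\theta>3$. In all cases $h$ is continuous and increasing, and $h(\e\xi)/h(\e)\to\xi^\sigma$ for $\xi>0$. The fractional heat semigroup is
\begin{equation}\label{eq:P}
P_t=\exp\big(-tC_*(-\Delta)^{\sigma/2}\big),\qquad
C_*=\frac{\gamma\sigma}{2\sin(\pi\sigma/2)}\Big(\frac{a\sqrt{C_1}}{3\gamma}\Big)^{\sigma}.
\end{equation}

\subsection{Definition of the dynamics}
A configuration is $u=(m,p)\in H$, where formally $\hat m=\omega\hat q$. Thus $m+ip$ is the wave function of \cite{S1}. The generalized tension $l$ and the normal modes $f^\pm$ of that paper are
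\[
\hat l(k)=i\sgn(k)\hat m(k),\qquad f^\pm=p\pm l .
\]
The differences $q_x-q_z:=\int_\T(e^{ikx}-e^{ikz})\hat m/\omega$ are well defined. Hence \eqref{eq:ex} defines nonnegative quadratic forms $e_x(u)$, and $\sum_xe_x(u)=\frac12\|u\|^2$.

Consider the orthonormal vectors
\[
b^1_x=\frac{\delta_{x-1}-2\delta_x+\delta_{x+1}}{\sqrt6},\qquad b^2_x=\frac{\delta_{x+1}-\delta_{x-1}}{\sqrt2}
\]
in the $p$-component of $H$, and let $\Pi_x$ be the orthogonal projection on their span. The operator
\begin{equation}\label{eq:Y}
Y_xu=\sqrt3\,\big[(b^1_x\cdot u)b^2_x-(b_x^2\cdot u)b^1_x\big]
\end{equation}
sends $(p_{x-1},p_x,p_{x+1})$ to $(p_x-p_{x+1},\,p_{x+1}-p_{x-1},\,p_{x-1}-p_x)$. It generates the rotations of these three momenta about $(1,1,1)$. Let $A$ be the Fourier multiplier $\omega(k)\sR$, and let $w_x$ be independent Brownian motions. The dynamics of \cite{S1,S2} is
\begin{equation}\label{eq:sde}
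du=Bu\,dt+\sqrt\gamma\sum_xY_xu\,dw_x,\qquad B=A+\frac\gamma2\sum_xY_x^2 .
\end{equation}
This linear equation has bounded coefficients, so it has a unique continuous solution in $H$. Since $A$ and $Y_x$ are antisymmetric, $\|u(t)\|=\|u(0)\|$ almost surely. Random initial data are always independent of the noise.

We have $\hat b^1_0=s_1$ and $\hat b_0^2=-is_2$, where $s_1(k)=(2\cos k-2)/\sqrt6$ and $s_2(k)=\sqrt2\sin k$. So $B$ is the Fourier multiplier
\[
B(k)=\omega(k)\sR-r(k)\sP,\qquad r=\frac{3\gamma}2(s_1^2+s_2^2).
\]
Note that $\int_\T s_i^2=1$, that $r(k)\asymp k^2$ on $\T$, and that $r(k)=3\gamma k^2+O(k^4)$.

\subsection{Mean dynamics and dissipation}
We write
\[
u(t)=\ub(t)+v(t),\qquad \ub(t):=e^{tB}u(0)=\E[u(t)\mid u(0)].
\]
The power dissipated at $x$ is
\[
d_x(u):=\frac{3\gamma}2\|\Pi_xu\|^2=\frac\gamma2\big[(p_{x-1}-p_x)^2+(p_x-p_{x+1})^2+(p_{x+1}-p_{x-1})^2\big],
\]
so that
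\begin{equation}\label{eq:diss}
\frac{d}{dt}\,\frac12\|\ub(t)\|^2=-\sum_xd_x(\ub(t)).
\end{equation}

\section{Main results}\label{sec:results}

Throughout, $\theta>1$ and $\gamma>0$. A family of random configurations $u=u_\e$ has \emph{bounded macroscopic energy} if $\sup_\e\e\E\|u\|^2<\infty$. It is of \emph{phononic type} with profile $U_0=(\bar m_0,\bar p_0)\in L^2(\R;\R^2)$ if
\begin{equation}\label{eq:ph}
\lim_{\e\to0}\E\int_{|\zeta|\le\pi/\e}|\e\hat u(\e\zeta)-\tilde U_0(\zeta)|^2\,d\zeta=0 .
\end{equation}
This is the condition of \cite{S1}, with $L^2$ profiles in place of smooth ones. In this case we put $\tilde f_0^\pm=\tilde{\bar p}_0\pm i\sgn(\zeta)\tilde{\bar m}_0$.

\subsection{Normal modes}

\begin{theorem}\label{thm:sound}
For every deterministic $u(0)\in H$, every bounded interval $I\subset[0,\infty)$ and almost every $k\in\T$,
\[
\Big(\E\sup_{t\in I}\big|\hat f^\pm(k,t)-e^{(\pm i\Omega(k)-\frac{3\gamma}2k^2)t}\hat f^\pm(k,0)\big|^4\Big)^{\frac14}
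\lesssim\sqrt{\log(2+|I|)}\,\|u(0)\|+|k|\,|\hat u(k,0)| .
\]
\end{theorem}

A macroscopic mode has $|k|\asymp\e$ and size $\e^{-1}$, whereas $\|u(0)\|$ is of order $\e^{-1/2}$. To state the resulting limits, let $S^\pm(t)$ be the Fourier multiplier $\exp(\pm it\sqrt{C_1}\sgn(\zeta)|\zeta|^a)$, and define $F^\pm$ by
\[
\tilde F^\pm(\zeta,t)=\exp\Big(\pm it\sgn(\zeta)\Lambda(\zeta)-1_{\{\theta\ge4\}}\frac{3\gamma}2\zeta^2t\Big)\tilde f_0^\pm(\zeta).
\]

\begin{corollary}\label{cor:modes}
Let $u(0)$ have bounded macroscopic energy. Assume that there are $f_0^\pm\in L^2(\R)$ such that $\e\sum_xf^\pm_x(0)J(\e x)\to\int f_0^\pm J$ in $L^1(\mathbb P)$ for every Schwartz function $J$. Then for all $J\in H^1(\R)$ and $T>0$,
\begin{gather*}
\lim_{\e\to0}\E\sup_{t\le T}\Big|\e\sum_xf^\pm_x\Big(\frac t{j(\e)}\Big)J(\e x)-\int_\R\big(S^\pm(t)f^\pm_0\big)J\,dy\Big|=0,\\
\lim_{\e\to0}\E\sup_{t\le T}\Big|\e\sum_xf^\pm_x\Big(\frac t{n(\e)}\Big)\Big(S^\pm\Big(\frac{tj(\e)}{n(\e)}\Big)J\Big)(\e x)-\int_\R F^\pm(y,t)J(y)\,dy\Big|=0 .
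\end{gather*}
\end{corollary}

\begin{corollary}\label{cor:strong}
If $u(0)$ is of phononic type, then, uniformly in $t\ge0$,
\begin{multline*}
\sum_\pm\E\int_{|\zeta|\le\pi/\e}\big|\e\hat f^\pm(\e\zeta,t)-e^{(\pm i\Omega(\e\zeta)-\frac{3\gamma}2\e^2\zeta^2)t}\tilde f^\pm_0(\zeta)\big|^2d\zeta\\
=\sum_\pm\int_\R\big(1-e^{-3\gamma\zeta^2\e^2t}\big)|\tilde f_0^\pm(\zeta)|^2d\zeta+o(1).
\end{multline*}
\end{corollary}

At times of order $1/j(\e)$ this is \cite[Theorem 1]{S1}. With the exact dispersion relation, the strong approximation of a nonzero wave thus holds precisely as long as $t=o(\e^{-2})$.

\begin{remark}\label{rem:correction}
For $\theta>2$ our $F^\pm$ differ in two ways from the limits in \cite[Theorems 3 and 4]{S1}; we refer to the arXiv version of February 2021. First, the leading coefficient of $\Lambda$ is half of the one given there. The factor $\frac12$ comes from expanding $\sqrt{\hat\alpha}$. Second, for $\theta\ge4$ the equations for $F^+$ and $F^-$ are not coupled. After recentering, the off-diagonal entries of the matrix in \cite[Section 7]{S1} acquire rapidly oscillating phases, and they average out. The modes also decouple for exponential decay models \cite{KO}.
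\end{remark}

\subsection{The energy for arbitrary initial data}
Define the following quadratic functionals of $u(0)$:
\[
W_\e(J,t):=\int_0^t\big\langle d(\ub(s)),P_{h(\e)(t-s)}J\big\rangle_\e\,ds,\qquad
\cT_\e(J,t):=\langle e(\ub(t)),J\rangle_\e+W_\e(J,t).
\]

\begin{theorem}\label{thm:energy}
For every $J\in C_0(\R)$,
\[
\lim_{\e\to0}\ \sup_{\|u(0)\|\le1}\ \E\Big[\sup_{t\ge0}\big|\langle e(u(t)),J\rangle_\e-\cT_\e(J,t)\big|\Big]=0 .
\]
Consequently, for every family of initial data of bounded macroscopic energy,
\[
\lim_{\e\to0}\E\Big[\sup_{t\ge0}\Big|\e\sum_xe_x(u(t))J(\e x)-\e\cT_\e(J,t)\Big|\Big]=0 .
\]
\end{theorem}

The second assertion follows from the first by homogeneity, after conditioning on $u(0)$.

\subsection{Superballistic and superdiffusive limits}
Given $U_0$, define $U=(\bar m,\bar p)$ by $\tilde U(\zeta,t)=\exp(t\sqrt{C_1}|\zeta|^a\sR)\tilde U_0(\zeta)$, and put $\tilde{\bar l}=i\sgn(\zeta)\tilde{\bar m}$. Then $(\bar p,\bar l)$ solves the wave equation of \cite{S1}. Its energy density is
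\[
\bar e(y,t)=\frac12\bar p(y,t)^2+
\begin{dcases}\frac14\int_\R\frac{(\bar q(y+z,t)-\bar q(y,t))^2}{|z|^\theta}\,dz&1<\theta<3,\\ \frac12\bar l(y,t)^2&\theta\ge3,\end{dcases}
\]
where the increments of $\bar q$ are defined through $\tilde{\bar m}=\sqrt{C_1}|\zeta|^a\tilde{\bar q}$.

\begin{theorem}\label{thm:mixed}
Let $u(0)=u^{\rm ph}+u^{\rm th}$, where $u^{\rm ph}$ is of phononic type with profile $U_0$, and $u^{\rm th}$ has bounded macroscopic energy and satisfies
\begin{equation}\label{eq:th}
\lim_{\e\to0}\e\,\E\int_{|k|\le M\kappa(\e)}|\hat u^{\rm th}(k)|^2\,dk=0\qquad\text{for every }M>0 .
\end{equation}
Then for every $J\in C_0(\R)$,
\[
\lim_{\e\to0}\E\sup_{t\ge0}\Big|\e\langle e(u(t)),J\rangle_\e-\int_\R\bar e(y,j(\e)t)J(y)\,dy-\e\big\langle e(u^{\rm th}),P_{h(\e)t}J\big\rangle_\e\Big|=0 .
\]
\end{theorem}

The case $u^{\rm th}=0$ strengthens \cite[Theorem 2]{S1}. The thermal type condition of \cite{KO,S2} is $\sup_\e\int_\T(\e\E|\hat u^{\rm th}|^2)^2<\infty$, and it implies \eqref{eq:th} by Schwarz's inequality. So the case $u^{\rm ph}=0$ gives the fractional heat equation of \cite[Theorem 1]{S2}, for fixed $\gamma$ and all $\theta>1$. If the initial energy profile converges in probability, then so does the profile at time $t/h(\e)$, uniformly in $t$.

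For the last theorem we put
\[
\e_*=\frac{\e^3}{j(\e)},\qquad \mathsf c(\zeta)=a\sqrt{C_1}|\zeta|^{a-1},\qquad\nu^\pm(d\zeta)=\frac{|\tilde f_0^\pm(\zeta)|^2}{8\pi}\,d\zeta .
\]
By \eqref{eq:kappa}, $\kappa(\e_*)=\e$ and $h(\e_*)=\e^3$.

\begin{theorem}\label{thm:conversion}
Let $u(0)$ be of phononic type and $J\in C_0(\R)$. Then
\[
\lim_{\e\to0}\E\sup_{t\ge0}\Big|\e\sum_xe_x(u(t))J(\e_*x)-\mathcal G(\e^2t,\e^3t)\Big|=0,
\]
where
\[
\mathcal G(\tau,\tau')=\sum_\pm\int_\R\nu^\pm(d\zeta)\Big[e^{-3\gamma\zeta^2\tau}J(\mp\mathsf c(\zeta)\tau)
+\int_0^\tau3\gamma\zeta^2e^{-3\gamma\zeta^2s}(P_{\tau'}J)(\mp\mathsf c(\zeta)s)\,ds\Big].
\]
\end{theorem}

Thus each phonon travels at its group velocity for an exponential time, is absorbed, and much later diffuses as heat.

\begin{remark}
Condition \eqref{eq:th} cannot be replaced by the same condition for one fixed $M$. Take $\tilde U_0\ne0$ supported in $\{|\zeta|>M\}$ in Theorem \ref{thm:conversion}, multiply the data by $(\e/\e_*)^{1/2}$, and regard $\e_*$ as the scaling parameter. There is asymptotically no energy in $\{|k|\le M\kappa(\e_*)\}$, and the initial profile is a multiple of $\delta_0$. But the profile at time $\tau'/h(\e_*)$ is $P_{\tau'}$ applied to an absolutely continuous measure.
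\end{remark}

\begin{remark}
The four theorems use only the sign condition $\alpha_x\le0$ for $x\ne0$ and Lemma \ref{lem:omega}(i), (ii). They therefore hold for the exponential decay models described in \cite[Section 1]{S1}, including the nearest neighbor chain. One uses the formulas for $\theta>3$ with $C_1=\hat\alpha''(0)/2$.
\end{remark}

\section{Proof of Theorem \ref{thm:sound}}\label{sec:sound}

We need one lemma on the mean dynamics and one on the remainder.

\begin{lemma}\label{lem:mean}
For $k\in\T$ and $t\ge0$,
\[
|e^{tB(k)}|\lesssim e^{-ck^2t},\qquad \big|e^{tB(k)}-e^{-\frac{3\gamma}2k^2t}e^{t\omega(k)\sR}\big|\lesssim|k| .
\]
In particular, if $\|u(0)\|\le1$, then $\|\ub(t)\|\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:meandecay}
\sup_x|\ub_x(t)|\le\int_\T|\hat{\ub}(t)|\lesssim(1+t)^{-1/4},\qquad\sum_xd_x(\ub(t))\lesssim(1+t)^{-1}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:v}
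For deterministic $u(0)$, $k\in\T$ and every bounded interval $I\subset[0,\infty)$,
\[
\Big(\E\sup_{t\in I}|\hat v(k,t)|^4\Big)^{1/4}\lesssim\sqrt{\log(2+|I|)}\,\|u(0)\| .
\]
\end{lemma}

The matrix $e^{t\omega\sR}$ acts on $\hat f^\pm$ as multiplication by $e^{\pm i\Omega t}$. Hence Theorem \ref{thm:sound} follows from these lemmas and $u=\ub+v$.

\subsection{Proof of Lemma \ref{lem:mean}}
On $\{|k|\ge k_0\}$ the matrices $B(k)$ form a compact family with negative trace and positive determinant. They are uniformly exponentially stable, which gives both bounds there.

For small $k\neq0$ we have $r/\omega\lesssim|k|$. The matrix $B_0=B(k)+\frac r2\sI$ satisfies $B_0^2=-\omega_1^2\sI$, where $\omega_1=(\omega^2-r^2/4)^{1/2}$. Therefore
\[
e^{tB(k)}=e^{-rt/2}\big(\cos(\omega_1t)\sI+\sin(\omega_1t)B_0/\omega_1\big).
\]
Here $B_0/\omega_1=\sR+O(|k|)$, $|\omega_1-\omega|\lesssim|k|r$ and $r=3\gamma k^2+O(k^4)$. Since $k^2te^{-ck^2t}$ is bounded, both bounds follow. Finally, \eqref{eq:meandecay} follows from Schwarz's inequality and $\sum_xd_x(u)=\int_\T r|\hat p|^2$. \qed

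\subsection{Proof of Lemma \ref{lem:v}}
Let $\|u(0)\|=1$. We use the version of $\hat v$ given by Duhamel's formula,
\[
\hat v(k,t)=\sqrt\gamma\sum_x\int_0^te^{(t-s)B(k)}\widehat{Y_xu(s)}(k)\,dw_x(s).
\]
By \eqref{eq:Y} and the conservation of energy, $\sum_x|\widehat{Y_xu(s)}(k)|^2\lesssim k^2$ almost surely. For fixed $t$, the quadratic variation of the integral is thus at most $C\int_0^tk^2e^{-ck^2s}ds\lesssim1$. The Burkholder--Davis--Gundy inequality for continuous martingales gives $\|\hat v(k,t)\|_{L^q(\mathbb P)}\lesssim\sqrt q$ for $q\ge2$.

On $[t,t+1]$ we have $d\hat v=B(k)\hat v\,ds+d\mathcal N$, where the martingale $\mathcal N$ has bounded quadratic variation. By Gronwall's inequality, the supremum of $|\hat v(k,\cdot)|$ over $[t,t+1]$ obeys the same $L^q$ bound. Covering $I$ by unit intervals gives the bound $C\sqrt q\,(2+|I|)^{1/q}$. We take $q=4+\log(2+|I|)$. \qed

\subsection{Proof of Corollaries \ref{cor:modes} and \ref{cor:strong}}
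We have $\e\sum_x|g(\e x)|^2\lesssim\|g\|^2_{H^1}$, and $S^\pm(t)$ is an isometry of $H^1$. So in Corollary \ref{cor:modes} we may assume $\tilde J\in C_c^\infty(\R\setminus\{0\})$. The same bound shows that the convergence at time zero is uniform over compact subsets of $H^1$.

If $\tilde g$ is supported in a fixed compact set and $\e$ is small, then
\[
\e\sum_xf^\pm_xg(\e x)=\frac1{2\pi}\int_\R\e\hat f^\pm(\e\zeta)\tilde g(-\zeta)\,d\zeta .
\]
We insert the approximation of Theorem \ref{thm:sound}. The expected supremum of the error is $O(\sqrt{\e\log\e^{-1}})$. By Lemma \ref{lem:omega}(ii), (iii), the resulting multipliers of $\hat f^\pm(\e\zeta,0)$ converge to those which define $S^\pm(t)f_0^\pm$ and $F^\pm(\cdot,t)$. This convergence is uniform for $t\le T$ and $-\zeta\in\operatorname{supp}\tilde J$. What remains is $f^\pm(0)$ tested against a compact family in $H^1$, and Corollary \ref{cor:modes} follows.

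For Corollary \ref{cor:strong}, put
\begin{equation}\label{eq:Ue}
\tilde U_\e(\zeta,t):=e^{-\frac{3\gamma}2\e^2\zeta^2t}e^{t\omega(\e\zeta)\sR}\,\tilde U_0(\zeta).
\end{equation}
By \eqref{eq:ph}, Lemma \ref{lem:mean} and dominated convergence, $\e\hat{\ub}(\e\zeta,t)-\tilde U_\e(\zeta,t)\to0$ in $L^2(\mathbb P\otimes d\zeta)$, uniformly in $t$. It remains to use $\E\|v(t)\|^2=\E\|u(0)\|^2-\E\|\ub(t)\|^2$ and $|\hat f^+|^2+|\hat f^-|^2=2|\hat u|^2$. \qed

\section{Proof of Theorem \ref{thm:energy}}\label{sec:energy}

In this section $u(0)$ is deterministic and $\|u(0)\|\le1$. All estimates are uniform in $u(0)$.

\subsection{Reduction to one Fourier mode}
We say that an operator $Q$ has \emph{shift} $\eta$ and \emph{symbol} $Q(k)$ if $\widehat{Qu}(k+\eta)=Q(k)\hat u(k)$. Its norm is the essential supremum of $|Q(k)|$. A subscript $+$ on a function of $k$ means evaluation at $k+\eta$. Define symmetric operators by
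\[
u\cdot E_\eta u=2\sum_xe^{i\eta x}e_x(u),\qquad u\cdot D_\eta u=2\sum_xe^{i\eta x}d_x(u).
\]
By Parseval's identity they have shift $\eta$ and symbols $E_\eta(k)=\operatorname{diag}(\varphi,1)$ and $D_\eta(k)=\varrho\sP$, where
\begin{equation}\label{eq:symbols}
\varphi=\frac{\omega^2+\omega_+^2-\omega(\eta)^2}{2\omega\omega_+},\qquad
\varrho=3\gamma(s_1s_{1,+}+s_2s_{2,+})=r+r_++O(\eta^2).
\end{equation}
Since $e_x\ge0$, we have $\|E_\eta\|\le1$. Thus $|\varphi|\le1$, which implies $|\omega_+-\omega|\le\omega(\eta)$. Also $|\varrho|\le r+r_+$. If $\tilde J\in C_c^\infty(\R)$ and $\lambda_\xi:=C_*|\xi|^\sigma h(\e)$, then
\begin{equation}\label{eq:TFourier}
\cT_\e(J,t)=\frac1{4\pi}\int_\R\tilde J(\xi)\Big[\ub(t)\cdot E_{\e\xi}\ub(t)+\int_0^te^{-\lambda_\xi(t-s)}\,\ub(s)\cdot D_{\e\xi}\ub(s)\,ds\Big]d\xi .
\end{equation}

\begin{proposition}\label{prop:mode}
There are $c>0$ and a positive function $\lambda(\eta)$, defined for small $\eta\ne0$, such that $\lambda(\eta)/h(|\eta|)\to C_*$ as $\eta\to0$ and, for every $S\ge1$,
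\[
\E\sup_{t\le S/\lambda(\eta)}\Big|u(t)\cdot E_\eta u(t)-\ub(t)\cdot E_\eta\ub(t)-\int_0^te^{-\lambda(\eta)(t-s)}\,\ub(s)\cdot D_\eta\ub(s)\,ds\Big|\le C_S\,h(|\eta|)^c .
\]
\end{proposition}

We first deduce the theorem from this proposition.

\subsubsection{Proof of Theorem \ref{thm:energy}}
Put $\Delta_\e(J,t)=\langle e(u(t)),J\rangle_\e-\cT_\e(J,t)$. By \eqref{eq:diss}, $|\Delta_\e(J,t)|\le\|J\|_\infty$.

\emph{Step 1: times $t\le T/h(\e)$.} Let $\tilde J\in C_c^\infty(\R)$ and $T\ge1$. On the support of $\tilde J$ we have $\lambda(\e\xi)\lesssim h(\e|\xi|)\lesssim h(\e)$, and $\lambda(\e\xi)/\lambda_\xi\to1$ for $\xi\ne0$. By dominated convergence,
\[
\vartheta(\e):=\int_\R|\tilde J(\xi)|\sup_{s\ge0}\big|e^{-\lambda(\e\xi)s}-e^{-\lambda_\xi s}\big|\,d\xi\to0 .
\]
Proposition \ref{prop:mode}, \eqref{eq:TFourier} and \eqref{eq:diss} give random variables $X_\e\geq0$ such that
\begin{equation}\label{eq:step1}
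\sup_{t\le2T/h(\e)}|\Delta_\e(J,t)|\le\vartheta(\e)+X_\e,\qquad\E X_\e\le C_T\,h(\e)^c .
\end{equation}
By density, the left-hand side tends to zero in mean for every $J\in C_0(\R)$.

\emph{Step 2: times $t\ge T/h(\e)$.} By density and linearity we may assume $|J|\le1_{[-R,R]}$. Choose $J_*\ge1_{[-R,R]}$ with $\tilde J_*\in C_c^\infty(\R)$. Then $\|P_\tau J_*\|_\infty\lesssim\min\{1,\tau^{-1/\sigma}\}\le\tau^{-1/2}$. We use \eqref{eq:diss} for $s\le t/2$ and \eqref{eq:meandecay} for $s\ge t/2$. Since $P_\tau$ preserves positivity, we get
\begin{equation}\label{eq:heatdecay}
|W_\e(J,t)|\le W_\e(J_*,t)\lesssim(h(\e)t)^{-1/2}.
\end{equation}
Define $\e_n\le\e$ by $h(\e_n)=h_n:=2^{-n}h(\e)$, $n\ge0$, and let $I_n=[T/h_n,2T/h_n]$. For $t\in I_n$,
\begin{align*}
\sum_{|\e x|\le R}e_x(v(t))&\le\langle e(v(t)),J_*\rangle_{\e_n}\\
&=W_{\e_n}(J_*,t)+\Delta_{\e_n}(J_*,t)-\frac1{2\pi}\int_\R\tilde J_*(\xi)\,\ub(t)\cdot E_{\e_n\xi}v(t)\,d\xi .
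\end{align*}
The first term is $O(T^{-1/2})$ by \eqref{eq:heatdecay}, and the second is controlled by \eqref{eq:step1}. On $I_n$ we have $|\hat{\ub}(k,t)|\lesssim e^{-ck^2/h_n}|\hat u(k,0)|$. By Lemma \ref{lem:v}, the supremum of the modulus of the third term over $I_n$ has expectation $O\big(h_n^{1/4}\sqrt{\log(2+T/h_n)}\big)$. The expected random errors are summable in $n$, so
\[
\E\sup_{t\ge T/h(\e)}\sum_{|\e x|\le R}e_x(v(t))\le CT^{-1/2}+\sup_{\e'\le\e}\vartheta(\e')+C_T\,h(\e)^c ,
\]
where $\vartheta$ is formed with $J_*$ and $C$ does not depend on $T$.

By Schwarz's inequality, $|e_x(u)-e_x(\ub)|\le e_x(v)^{1/2}e_x(u+\ub)^{1/2}$. Together with \eqref{eq:heatdecay} this yields
\[
\limsup_{\e\to0}\sup_{\|u(0)\|\le1}\E\sup_{t\ge T/h(\e)}|\Delta_\e(J,t)|\lesssim T^{-1/4}.
\]
We combine this with Step 1 and let $T\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:mode}}
Fix a small $\eta\ne0$ and write $\kappa=\kappa(|\eta|)$. By \eqref{eq:kappa}, $|\eta|=\kappa^3/j(\kappa)\le\kappa^2$. Lemma \ref{lem:omega} gives $\omega\gtrsim j(\kappa)$ and $|\omega'|\lesssim j(\kappa)/\kappa$ on $\{|k|\ge\kappa/2\}$. Hence
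\begin{equation}\label{eq:domega}
|\omega_+-\omega|\lesssim\kappa^2,\qquad r\asymp r_+\asymp k^2\qquad\text{for }|k|\ge\kappa .
\end{equation}
For a bounded operator $Q$, It\^o's formula reads
\begin{equation}\label{eq:ito}
d(u\cdot Qu)=u\cdot(\cL Q)u\,dt+\sqrt\gamma\sum_x(Q+Q^T)u\cdot Y_xu\,dw_x,
\end{equation}
where $\cL Q:=B^TQ+QB+\gamma\sum_xY_x^TQY_x$. We shall apply it to
\[
K=K_\eta:=\int_0^\infty e^{sB^T}D_\eta e^{sB}\,ds .
\]
By \eqref{eq:diss} and Schwarz's inequality, the integral converges weakly and $\|K\|\le1$. The operator $K$ is symmetric and has shift $\eta$, and $B^TK+KB=-D_\eta$. Set
\[
N_{ij}=b^i_0\cdot Kb_0^j,\qquad\lambda=\lambda(\eta):=\frac{3\gamma}2(1-N_{22}).
\]

We need four lemmas. The first two describe $K$. The third solves a Poisson equation and plays the role of the Boltzmann--Gibbs principle \cite{KL}. The fourth is the delocalization estimate.

\begin{lemma}\label{lem:K}
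For $|k|\ge\kappa$ we have $|K(k)-\sI|\lesssim\kappa^2/k^2$ and $|E_\eta(k)-\sI|\lesssim\kappa^{2a}$. For almost every $k$ we have $|\omega_+-\omega|\,|K(k)|\lesssim r+r_+$.
\end{lemma}

\begin{lemma}\label{lem:N}
The numbers $N_{11},N_{22}$ are real, $|1-N_{11}|\lesssim\kappa^4$, and $\lambda/\kappa^3\to C_*$ as $\eta\to0$.
\end{lemma}

\begin{lemma}\label{lem:corrector}
Let $0<\delta<1$ and $\chi=1_{\{|k|\ge\delta\}}$. There is a Fourier multiplier $Q$ with $\|Q\|\lesssim\delta^{-2}$ such that $\cL Q$ has symbol $2s_1^2\sP-\chi\sI+O(\delta)$.
\end{lemma}

\begin{lemma}\label{lem:deloc}
For $T\ge1$ we have $\int_0^T\E\sum_xp_x(t)^4\,dt\lesssim T^{35/36}$.
\end{lemma}

\subsubsection{Proof of Lemma \ref{lem:K}}
For $k\ne0,-\eta$, integrating the derivative of $e^{sB_+^T}e^{sB(k)}$ gives
\[
K(k)-\sI=\int_0^\infty e^{sB_+^T}\big[(\omega-\omega_+)\sR+(\varrho-r-r_+)\sP\big]e^{sB(k)}\,ds .
\]
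The first bound follows from Lemma \ref{lem:mean}, \eqref{eq:symbols} and \eqref{eq:domega}. For $|k|\ge\kappa$ we also have
\[
0\le1-\varphi\le\frac{\omega(\eta)^2}{2\omega\omega_+}\lesssim\frac{j(\kappa^2)^2}{j(\kappa)^2}\lesssim\kappa^{2a}.
\]
Finally, $B^TK+KB=-D_\eta$ and $|K(k)|\le1$ give $\omega K(k)\sR-\omega_+\sR K(k)=O(r+r_+)$. The map $X\mapsto\omega X\sR-\omega_+\sR X$ on $2\times2$ matrices is normal, with eigenvalues $\pm i\omega\pm i\omega_+$. This proves the last bound. \qed

\subsubsection{Proof of Lemma \ref{lem:N}}
Let $(\mu,\pi_0)(s)=e^{sB(k)}(0,1)^T$, and let $(\mu_+,\pi_+)$ be the same function at $k+\eta$. Denote by $I_0,I_1,I_2,I_3$ the integrals over $s\geq0$ of $\pi_0\pi_+$, $\mu\pi_+$, $\pi_0\mu_+$, $\mu\mu_+$. Integrating the derivatives of these four products, we obtain
\begin{gather*}
\omega I_1+\omega_+I_2+(r+r_+)I_0=1,\qquad \omega I_0-\omega_+I_3-r_+I_1=0,\\
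\omega_+I_0-\omega I_3-rI_2=0,\qquad \omega I_2+\omega_+I_1=0 .
\end{gather*}
The last three equations give $I_1=\omega y$ and $I_2=-\omega_+y$, with $y=(\omega^2-\omega_+^2)I_0/(r_+\omega^2+r\omega_+^2)$. The first then gives
\[
I_0=\frac{1-\Theta}{r+r_+},\qquad
\Theta:=\frac{(\omega^2-\omega_+^2)^2}{(r+r_+)(r_+\omega^2+r\omega_+^2)+(\omega^2-\omega_+^2)^2}\in[0,1].
\]
The lower right entry of $K(k)$ is $\varrho I_0$. Hence $N_{ii}=\int_\T s_is_{i,+}\varrho I_0$, which is real. We have $\int_\T s_is_{i,+}=1+O(\eta^2)$ and $|s_is_{i,+}|\lesssim r+r_+$. So \eqref{eq:symbols} yields
\[
1-N_{ii}=\int_\T s_is_{i,+}\Theta+O(\kappa^4).
\]
By \eqref{eq:domega}, $\Theta\lesssim\min\{1,\kappa^4/k^4\}$. Since $|s_1s_{1,+}|\lesssim k^4+\kappa^4$, the bound on $1-N_{11}$ follows.

For $i=2$ we substitute $k=\kappa z$. For fixed $z\ne0$, Lemma \ref{lem:omega}(ii) and \eqref{eq:kappa} give
\[
\frac{s_2s_{2,+}}{\kappa^2}\to2z^2,\quad\frac r{\kappa^2},\frac{r_+}{\kappa^2}\to3\gamma z^2,\quad\frac{\omega_+}\omega\to1,\quad\frac{|\omega_+-\omega|}{\kappa^2}\to a\sqrt{C_1}|z|^{a-1}.
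\]
Hence $\Theta\to(1+|z/z_0|^{6/\sigma})^{-1}$, where $z_0^{3-a}=a\sqrt{C_1}/(3\gamma)$. The integrand $\kappa^{-2}s_2s_{2,+}\Theta$ is dominated by $C(1+z^2)^{-1}$. Therefore
\[
\frac{1-N_{22}}{\kappa^3}\to\frac{2z_0^3}\pi\int_0^\infty\frac{z^2\,dz}{1+z^{6/\sigma}}=\frac{\sigma z_0^3}{3\sin(\pi\sigma/2)}=\frac{2C_*}{3\gamma}.
\]
This proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{lem:corrector}}
The multiplier
\[
Q_0=\frac\chi{2\omega}\begin{pmatrix}r/\omega&1\\1&0\end{pmatrix}
\]
has norm $O(\delta^{-1})$ and satisfies $Y_x^TQ_0Y_x=0$. Matrix multiplication gives $\cL Q_0=\chi(2\sP-\sI)$. For a bounded even function $g$, \eqref{eq:Y} gives
\[
\cL(g\sI)=\Big[-2rg+3\gamma\Big(s_1^2\int_\T s_2^2g+s_2^2\int_\T s_1^2g\Big)\Big]\sP ,
\]
because the mixed terms vanish by parity. We apply this to $g_1=\chi(1-s_1^2)/r$ and $g_2=(s_2^2-s_1^2)/r$. They satisfy $|g_1|\lesssim\delta^{-2}$ and $|g_2|\lesssim1$. Moreover $\int_\T(s_1^2+s_2^2)g_1=O(\delta)$ and $\int_\T(s_1^2+s_2^2)g_2=0$. It follows that
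\begin{align*}
\cL(g_1\sI)&=\big[2\chi(s_1^2-1)+\beta_1(s_2^2-s_1^2)+O(\delta)\big]\sP,&\beta_1&=3\gamma\int_\T s_1^2g_1=O(1),\\
\cL(g_2\sI)&=-\beta_2(s_2^2-s_1^2)\sP,&\beta_2&=2+\frac{3\gamma}2\int_\T rg_2^2\ge2 .
\end{align*}
Since $(1-\chi)s_1^2=O(\delta^4)$, we can take $Q=Q_0+(g_1+\beta_1g_2/\beta_2)\sI$. \qed

\subsubsection{Proof of Lemma \ref{lem:deloc}}
\emph{Step 1: quartic forms.} Index the coordinates of $u$ by $\mathbb I=\Z\times\{m,p\}$. For $q=1,2$, let $\mathcal X_q=\ell^q(\mathbb I^4/\Z)$, where $\Z$ acts by simultaneous translation. We view its elements as translation invariant real functions on $\mathbb I^4$. By H\"older's inequality, $\Psi\in\mathcal X_1$ defines a bounded quartic form
\[
\Psi[u]=\sum_{\mathbb I^4}\Psi(i_1,\dots,i_4)u_{i_1}\cdots u_{i_4}.
\]
Let $\Phi$ be the indicator of the orbit for which $\Phi[u]=\sum_xp_x^4$.

For a matrix $X$ on $\mathbb I$, let $X^{(4)}$ be the sum of the four operators which apply $X^T$ to one variable. The generator of \eqref{eq:sde} acts on quartic forms through
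\[
L=A^{(4)}+\frac\gamma2\sum_x\big(Y_x^{(4)}\big)^2 .
\]
By Lemma \ref{lem:omega}(i), both terms are translation invariant matrices with bounded absolute row and column sums. So $L$ is bounded on $\mathcal X_1$ and $\mathcal X_2$, and It\^o's formula gives $\E\Psi[u(t)]=(e^{tL}\Psi)[u(0)]$ for $\Psi\in\mathcal X_1$.

Let $O_x\subset\mathbb I^4$ be the set of tuples with at least one $p$-index at $x-1$, $x$ or $x+1$. Each orbit meets $O_x$ at most twelve times. The matrix $Y_x^{(4)}$ is antisymmetric and supported on $O_x\times O_x$, and $A^{(4)}$ is antisymmetric on $\mathcal X_2$. Unfolding the sum over $x$, we find
\[
\mathcal D(\Psi):=-\langle\Psi,L\Psi\rangle_{\mathcal X_2}=\frac\gamma2\big\|Y_x^{(4)}\Psi\big\|^2_{\ell^2(O_x)}\qquad\text{for every }x .
\]
In particular $e^{tL}$ and $e^{tL^*}$ are contractions of $\mathcal X_2$.

\emph{Step 2: a weak Poincar\'e inequality.} We claim that for $\Psi\in\mathcal X_2$ and integers $N\ge1$,
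\begin{equation}\label{eq:poincare}
|\langle\Phi,\Psi\rangle_{\mathcal X_2}|\lesssim N^{-1/2}\|\Psi\|_{\mathcal X_2}+N\mathcal D(\Psi)^{1/2}.
\end{equation}
Only $p$-indices occur in the proof, and we label them by their sites.

Take a tuple whose sites are not all equal, and let $y$ be its largest site. For one of the values $t=\pm2\pi/(3\sqrt3)$, the rotation $e^{tY_{y+1}}$ is the cyclic permutation $y\to y+1\to y+2\to y$. It moves the entries equal to $y$ one step to the right and fixes the others. The group $e^{tY^{(4)}_{y+1}}$ is orthogonal on $\ell^2(O_{y+1})$, so this move changes the value of $\Psi$ by $O(\mathcal D(\Psi)^{1/2})$. Repeating the move $N$ times produces $N$ tuples of different diameters, hence in different orbits. At one of them $|\Psi|\le N^{-1/2}\|\Psi\|_{\mathcal X_2}$. So the right-hand side of \eqref{eq:poincare} bounds $\Psi$ at every nonconstant tuple.

Finally, $(Y_0^{(4)}\Psi)(0,0,0,1)$ is a signed sum of $\Psi(0,0,0,0)=\langle\Phi,\Psi\rangle_{\mathcal X_2}$ and of seven values at nonconstant tuples. This proves \eqref{eq:poincare}.

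For $\tau\ge1$ put $\Phi_\tau=\tau^{-1}\int_0^\tau e^{sL}\Phi\,ds$ and $\Psi=\tau^{-1}\int_0^\tau e^{sL^*}\Phi_\tau\,ds$. Then $\|\Psi\|_{\mathcal X_2}\le1$ and $\|L^*\Psi\|_{\mathcal X_2}\le2/\tau$, so $\mathcal D(\Psi)\le2/\tau$. With $N=\lceil\tau^{1/3}\rceil$ we get
\begin{equation}\label{eq:Phitau}
\|\Phi_\tau\|_{\mathcal X_2}^2=\langle\Phi,\Psi\rangle_{\mathcal X_2}\lesssim\tau^{-1/6}.
\end{equation}

\emph{Step 3: arbitrary initial data.} Fix $t\geq0$. By linearity $u(t+s)=u'(s)+u''(s)$, where $u'$ and $u''$ solve \eqref{eq:sde} with the shifted noise and start from $v(t)$ and $\ub(t)$ respectively.

In Fourier variables, $\Phi_\tau[v]$ is a sum of sixteen integrals over $\T^3$. Each integrand is a function of $L^2$ norm at most $\|\Phi_\tau\|_{\mathcal X_2}$, multiplied by components of $\hat v$ at $k_1,k_2,k_3$ and $-k_1-k_2-k_3$. By H\"older's inequality, Lemma \ref{lem:v} and \eqref{eq:Phitau},
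\[
\frac1\tau\int_0^\tau\E\Phi[u'(s)]\,ds=\E\Phi_\tau[v(t)]\lesssim\tau^{-1/12}.
\]
Next, $\E u''(s)=\ub(t+s)$ and $\|u''(s)\|=\|\ub(t)\|\le1$. Hence \eqref{eq:diss} and \eqref{eq:meandecay} give
\[
\E\|u''(s)-\ub(t+s)\|^2=\|\ub(t)\|^2-\|\ub(t+s)\|^2\lesssim\frac s{1+t}.
\]
Using \eqref{eq:meandecay} again, we obtain $\E\Phi[u''(s)]\lesssim(1+t)^{-1/2}+s/(1+t)$.

Since $\Phi[u'+u'']\le8\Phi[u']+8\Phi[u'']$, the average of $\E\Phi[u]$ over $[t,t+\tau]$ is $O(\tau^{-1/12})$ whenever $t\ge\tau^2$. On $[0,\tau^2]$ we use $\Phi[u]\le1$. The choice $\tau=T^{1/3}$ proves the lemma. \qed

\subsubsection{Proof of Proposition \ref{prop:mode}}
The asymptotics of $\lambda$ is in Lemma \ref{lem:N}. Below, constants may depend on $S$, and $t\le t_*:=S/\lambda\asymp\kappa^{-3}$. Put
\[
V(t)=u(t)\cdot Ku(t)-\ub(t)\cdot K\ub(t),\qquad X^i_x=b^i_x\cdot u,\qquad\Xi=2\sum_xe^{i\eta x}(X_x^1)^2 .
\]

\emph{Step 1: the drift.} Let $z^i=(K-1)b^i_0$. Since $\|K\|\le1$, we have $\|z^i\|^2\le2(1-N_{ii})$. Therefore
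\begin{equation}\label{eq:z}
\|z^i\|^2\lesssim\kappa^3,\qquad|\hat z^i(k)|\lesssim|k|+|\eta|,\qquad|N_{12}|\le\|z^1\|\lesssim\kappa^2 .
\end{equation}
From $b^i_x\cdot Kb^j_x=e^{i\eta x}N_{ij}$, \eqref{eq:Y} and $B^TK+KB=-D_\eta$ we get
\[
u\cdot(\cL K)u=3\gamma\sum_xe^{i\eta x}\big[(N_{22}-1)(X^1_x)^2+(N_{11}-1)(X^2_x)^2-2N_{12}X^1_xX^2_x\big].
\]
The product $\sqrt{12}\,X_x^1X_x^2=(p_{x+1}-p_x)^2-(p_x-p_{x-1})^2$ is a gradient, so $\sum_xe^{i\eta x}X^1_xX^2_x=O(|\eta|)$. Thus $u\cdot(\cL K)u=-\lambda\Xi+O(\kappa^4)$. By \eqref{eq:ito},
\begin{equation}\label{eq:V}
V(t)=\int_0^t\ub\cdot D_\eta\ub\,ds-\lambda\int_0^tV\,ds+\mathcal R(t),\qquad
\mathcal R(t)=\mathcal M(t)-\lambda\int_0^t(\Xi-V)\,ds+O(\kappa),
\end{equation}
where $d\mathcal M=2\sqrt\gamma\sum_xKu\cdot Y_xu\,dw_x$.

\emph{Step 2: the martingale.} Since $u\cdot Y_xu=0$, we may replace $K$ by $K-e^{i\eta x}$ in the $x$-th term of $d\mathcal M$. Moreover $b^i_x\cdot(K-e^{i\eta x})u=e^{i\eta x}z^i_{(x)}\cdot u$, where $z^i_{(x)}$ is the translate of $z^i$ by $x$. So the quadratic variation of $\mathcal M$ grows at a rate bounded by a constant times
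\[
\sum_{i,x}\|\Pi_xu\|^2\big(|z^i_{(x)}\cdot v|^2+|z^i_{(x)}\cdot\ub|^2\big)
\lesssim\sum_i\Big[\sup_xp_x^2\int_\T|\hat z^i|^2|\hat v|^2+\Big(\int_\T|\hat z^i||\hat{\ub}|\Big)^2\Big].
\]
By Schwarz's inequality, Lemma \ref{lem:v} and \eqref{eq:z}, the first term has expectation $O\big(\kappa^3(\E\sum_xp_x^4)^{1/2}\big)$. By Lemma \ref{lem:deloc}, the integral of this over $[0,t_*]$ is $O(\kappa^3t_*^{71/72})=O(\kappa^{1/24})$.

By Lemma \ref{lem:mean}, the second term at time $s$ is at most $C\int_\T|\hat z^i|^2e^{-ck^2s}$. By \eqref{eq:z}, its integral over $[0,t_*]$ is bounded by a constant times
\[
\kappa^{-2}\|z^i\|^2+\int_{|k|\le\kappa}(1+\eta^2t_*)\,dk\lesssim\kappa .
\]
Doob's inequality now gives $\E\sup_{t\le t_*}|\mathcal M(t)|^2\lesssim\kappa^{1/24}$.

\emph{Step 3: replacing $\Xi$ by $V$.} Take $\delta=\kappa^{a/4}$, and let $Q$ and $\chi$ be as in Lemma \ref{lem:corrector}. Let $M_\eta$ be multiplication by $e^{i\eta x}$. Then
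\[
\cL(M_\eta Q)-M_\eta\cL Q=[B^T,M_\eta]Q+\gamma\sum_x[Y_x^T,M_\eta]QY_x .
\]
The first commutator has norm $O(\omega(\eta))$, because $|\omega_+-\omega|\le\omega(\eta)$ and $|r_+-r|\lesssim|\eta|$. Each $[Y_x^T,M_\eta]$ lives on three sites and has norm $O(|\eta|)$. So the right-hand side has norm $O(\omega(\eta)\delta^{-2})=O(\delta)$, since $\omega(\eta)\lesssim j(\kappa^2)\lesssim\kappa^a$. The form $\Xi$ has shift $\eta$ and symbol $2s_1s_{1,+}\sP=2s_1^2\sP+O(|\eta|)$. Therefore
\[
\Xi-V=u\cdot\cL(M_\eta Q)u+\big(u\cdot M_\eta\chi u-V\big)+O(\delta).
\]
For the operator $M_\eta Q$, the martingale in \eqref{eq:ito} has quadratic variation $O(\delta^{-4}t)$. Hence
\[
\lambda\,\E\sup_{t\le t_*}\Big|\int_0^tu\cdot\cL(M_\eta Q)u\,ds\Big|\lesssim\lambda^{1/2}\delta^{-2}.
\]
By Lemma \ref{lem:mean} and $|\eta|\le\delta/2$, at time $s$ we have
\[
u\cdot M_\eta\chi u-V=v\cdot(M_\eta\chi-K)v-2v\cdot K\ub+O(e^{-c\delta^2s}).
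\]
Lemma \ref{lem:K} gives $\int_\T|\chi\sI-K(k)|\lesssim\delta$. By Lemma \ref{lem:v} and \eqref{eq:meandecay}, the last display has expected modulus $O\big(\delta+(1+s)^{-1/4}+e^{-c\delta^2s}\big)$. Altogether,
\[
\lambda\,\E\sup_{t\le t_*}\Big|\int_0^t(\Xi-V)\,ds\Big|\lesssim\lambda^{1/2}\delta^{-2}+\delta+\lambda^{1/4}\lesssim\kappa^{a/4}.
\]

\emph{Step 4: conclusion.} We have shown that $\E\sup_{t\le t_*}|\mathcal R(t)|\lesssim\kappa^c$. Solving \eqref{eq:V}, we find
\[
\Big|V(t)-\int_0^te^{-\lambda(t-s)}\,\ub\cdot D_\eta\ub\,ds\Big|=\Big|\mathcal R(t)-\lambda\int_0^te^{-\lambda(t-s)}\mathcal R(s)\,ds\Big|\le2\sup_{s\le t}|\mathcal R(s)| .
\]
It remains to pass from $K$ to $E_\eta$. By symmetry,
\[
u\cdot E_\eta u-\ub\cdot E_\eta\ub-V=(u+\ub)\cdot(E_\eta-K)v .
\]
Lemmas \ref{lem:v} and \ref{lem:K} give
\[
\E\sup_{t\le t_*}\|(E_\eta-K)v(t)\|^2\lesssim\log(2+t_*)\int_\T|E_\eta(k)-K(k)|^2\lesssim(\kappa+\kappa^{4a})\log\kappa^{-1}.
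\]
Since $h(|\eta|)=\kappa^3$, the proposition follows. \qed

\section{Proof of Theorems \ref{thm:mixed} and \ref{thm:conversion}}\label{sec:limits}

By Theorem \ref{thm:energy}, it is enough to compute $\e\cT_\e$ and $\e\cT_{\e_*}$ uniformly in $t$. These functionals and their claimed limits are quadratic forms in the data, bounded by $\|J\|_\infty$ times the macroscopic energy. By approximation we may therefore assume that $\tilde J\in C_c^\infty(\R)$, and that the phononic data satisfy
\[
\e\hat u^{\rm ph}(\e\zeta)=\tilde U_0(\zeta),\qquad\tilde U_0\in C_c^\infty(\R\setminus\{0\}).
\]
Let $\Sigma$ be the support of $\tilde U_0$. For such data, Lemma \ref{lem:mean} gives
\begin{equation}\label{eq:phapprox}
\e\hat{\ub}(\e\zeta,t)=\tilde U_\e(\zeta,t)+O(\e),\qquad|\e\hat{\ub}(\e\zeta,t)|\lesssim e^{-c\e^2t}
\end{equation}
uniformly in $\zeta\in\Sigma$ and $t\ge0$, with $\tilde U_\e$ as in \eqref{eq:Ue}. Lemma \ref{lem:omega}(ii) and one integration by parts show that
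\begin{equation}\label{eq:osc}
e^{\pm it_\e\omega(\e\zeta)}\to0\quad\text{weakly in }L^2(\Sigma)\qquad\text{whenever }j(\e)t_\e\to\infty .
\end{equation}

\subsection{Proof of Theorem \ref{thm:mixed}}
By \eqref{eq:th} and a diagonal argument, we may also assume that $\hat u^{\rm th}$ vanishes on $\{|k|\le M_\e\kappa(\e)\}$ for some $M_\e\to\infty$. The Fourier supports of $u^{\rm ph}$ and $u^{\rm th}$ are then at a distance much larger than $\e$, while the shifts in \eqref{eq:TFourier} are $O(\e)$. So there are no cross terms, and we treat the two parts separately.

Put $Z(s)=\ub(s)\cdot K_{\e\xi}\ub(s)$. Since $Z'=-\ub\cdot D_{\e\xi}\ub$,
\begin{equation}\label{eq:parts}
\int_0^te^{-\lambda_\xi(t-s)}\,\ub\cdot D_{\e\xi}\ub\,ds=e^{-\lambda_\xi t}Z(0)-Z(t)+\lambda_\xi\int_0^te^{-\lambda_\xi(t-s)}Z(s)\,ds .
\end{equation}

\emph{The thermal part.} Let $u(0)=u^{\rm th}$. On the support of $\tilde J$ we have $\kappa(\e|\xi|)\lesssim\kappa(\e)$. So Lemma \ref{lem:K} gives $Z(s)=\ub(s)\cdot E_{\e\xi}\ub(s)+o(1)\|u^{\rm th}\|^2$, uniformly in $s$ and $\xi$. Moreover $|Z(s)|\lesssim e^{-c\kappa(\e)^2s}\|u^{\rm th}\|^2$, so the last term of \eqref{eq:parts} is $O(\kappa(\e))\|u^{\rm th}\|^2$. The bracket in \eqref{eq:TFourier} is thus $e^{-\lambda_\xi t}u^{\rm th}\cdot E_{\e\xi}u^{\rm th}+o(1)\|u^{\rm th}\|^2$. Hence, uniformly in $t$,
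\[
\cT_\e(J,t)=\langle e(u^{\rm th}),P_{h(\e)t}J\rangle_\e+o(1)\|u^{\rm th}\|^2 .
\]

\emph{The phononic part.} Let $u(0)=u^{\rm ph}$. Since $\e^2=o(j(\e))$, Lemma \ref{lem:omega}(ii) and the last bound of Lemma \ref{lem:K} show that $K_{\e\xi}(\e\zeta)\to0$ for almost every $(\xi,\zeta)$. By dominated convergence, $\e\int|\tilde J(\xi)|\sup_s|Z(s)|\,d\xi\to0$. So \eqref{eq:parts} gives $\sup_t\e|W_\e(J,t)|\to0$.

By \eqref{eq:symbols}, the value of $\varphi$ at $k=\e\zeta$, $k+\eta=\e\zeta'$ converges to
\[
\varphi_0(\zeta,\zeta')=\frac{|\zeta|^{2a}+|\zeta'|^{2a}-|\zeta'-\zeta|^{2a}}{2|\zeta\zeta'|^a}.
\]
For $G\in L^2(\Sigma;\mathbb C^2)$ put
\[
\mathcal E(G)=\frac1{8\pi^2}\iint\tilde J(\zeta'-\zeta)\,\overline{G(\zeta')}\cdot\operatorname{diag}(\varphi_0,1)G(\zeta)\,d\zeta\,d\zeta' .
\]
By \eqref{eq:phapprox} and dominated convergence, $\e\langle e(\ub(t)),J\rangle_\e=\mathcal E(\tilde U_\e(\cdot,t))+o(1)$ uniformly in $t$. On the other hand, Parseval's identity gives $\int\bar e(y,\tau)J(y)\,dy=\mathcal E(\tilde U(\cdot,\tau))$. Here we use $\int_\R(1-\cos\zeta z)|z|^{-\theta}dz=C_1|\zeta|^{2a}$ if $\theta<3$, and $\varphi_0=\sgn(\zeta\zeta')$ if $\theta\ge3$.

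It remains to show that $\mathcal E(\tilde U_\e(\cdot,t_\e))-\mathcal E(\tilde U(\cdot,j(\e)t_\e))\to0$ for every choice of times $t_\e$. Passing to a subsequence, we may assume that $j(\e)t_\e\to\tau\in[0,\infty]$ and that $\e^2t_\e$ converges in $[0,\infty]$. If $\tau<\infty$, both arguments of $\mathcal E$ converge strongly to $\tilde U(\cdot,\tau)$. If $\tau=\infty$, both converge weakly to zero, by \eqref{eq:osc} and the Riemann--Lebesgue lemma. The form $\mathcal E$ has a bounded kernel on the compact set $\Sigma^2$, so it is weakly sequentially continuous. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:conversion}}
We use \eqref{eq:TFourier} with $\e_*$ in place of $\e$. Thus the shift is $\eta=\e_*\xi=o(\e)$, and $\lambda_\xi=C_*|\xi|^\sigma\e^3$. Fix $\xi$. By Lemma \ref{lem:omega}(ii) and \eqref{eq:symbols}, at $k=\e\zeta$ and uniformly in $\zeta\in\Sigma$,
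\[
\varphi\to1,\qquad\e^{-2}\varrho\to6\gamma\zeta^2,\qquad\e^{-2}(\Omega_+-\Omega)\to\xi\,\mathsf c(\zeta).
\]
Put $t=\tau/\e^2$ and express \eqref{eq:phapprox} in terms of the normal modes. Since $k$ and $k+\eta$ have the same sign, $\overline{\hat u_+}\cdot\hat u=\frac12\sum_\pm\overline{\hat f^\pm_+}\hat f^\pm$. Therefore
\[
\frac\e2\,\ub(t)\cdot E_\eta\ub(t)\to\sum_\pm\int\nu^\pm(d\zeta)\,e^{-3\gamma\zeta^2\tau\mp i\xi\mathsf c(\zeta)\tau}.
\]
The convergence is locally uniform in $\tau$. It is uniform on $[0,\infty)$ because both sides are $O(e^{-c\tau})$.

In $\ub\cdot D_\eta\ub$ we write $p=(f^++f^-)/2$. The products of $f^+$ with $f^-$ carry the phases $e^{\pm2i\Omega(\e\zeta)\tau/\e^2}$, multiplied by uniformly convergent factors. For each $\tau>0$ they vanish in the limit by \eqref{eq:osc}, since $j(\e)/\e^2\to\infty$. Hence
\[
\frac1{2\e}\,\ub(t)\cdot D_\eta\ub(t)\to\sum_\pm\int\nu^\pm(d\zeta)\,3\gamma\zeta^2e^{-3\gamma\zeta^2\tau\mp i\xi\mathsf c(\zeta)\tau}.
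\]
Both sides are again $O(e^{-c\tau})$, so the convergence holds in $L^1(d\tau)$.

After the time change $s\mapsto s/\e^2$, the exponential factor in \eqref{eq:TFourier} is $e^{-C_*|\xi|^\sigma\e(\tau-s)}$. Replacing it by $e^{-C_*|\xi|^\sigma\e\tau}$ costs $O(\e\int_0^\infty se^{-cs}ds)=O(\e)$, uniformly in $\tau$. We integrate against $\tilde J(\xi)\,d\xi/2\pi$ and use dominated convergence. This gives $\e\cT_{\e_*}(J,\tau/\e^2)=\mathcal G(\tau,\e\tau)+o(1)$ uniformly in $\tau\ge0$, as required. \qed

\appendix
\section{Asymptotic behavior of the dispersion relation}\label{app}

We prove Lemma \ref{lem:omega}. Expansions of $\hat\alpha$ are also given in \cite[Appendix A]{S1}, but we need a form which can be differentiated.

We have $\hat\alpha(k)=2\sum_{x\ge1}x^{-\theta}(1-\cos kx)>0$ for $k\ne0$. Also $\hat\alpha=\alpha_0(1-\hat\rho)$ for a probability measure $\rho$ on $\Z$. The Taylor coefficients of $\sqrt{1-z}$ are absolutely summable, hence so are the Fourier coefficients of $\omega$.

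For noninteger $\theta$ and $|\log z|<2\pi$, the polylogarithm satisfies \cite[(25.12.12)]{NIST}
\[
\operatorname{Li}_\theta(z)=\Gamma(1-\theta)\Big(\log\frac1z\Big)^{\theta-1}+\sum_{n\ge0}\zeta_R(\theta-n)\frac{(\log z)^n}{n!}.
\]
Since $\hat\alpha(k)=2\zeta_R(\theta)-2\operatorname{Re}\operatorname{Li}_\theta(e^{ik})$, for $0<k<2\pi$ we get
\[
\hat\alpha(k)=c_\theta k^{\theta-1}+\zeta_R(\theta-2)k^2+2\sum_{n\ge2}(-1)^{n+1}\zeta_R(\theta-2n)\frac{k^{2n}}{(2n)!}.
\]
By continuity in $\theta$ this also holds for even integers. As $\theta\to2n+1$, the poles of $c_\theta$ and $\zeta_R(\theta-2n)$ cancel, and the two corresponding terms combine into $k^{2n}(c'\log k+c'')$ with real constants $c',c''$. For $\theta=3$ the result is $\hat\alpha(k)=k^2(\log k^{-1}+\frac32)+O(k^4)$.

In every case the remaining power series converges for $|k|<2\pi$ and may be differentiated term by term. Hence $\hat\alpha$ is smooth away from $0$, and $\hat\alpha(\e\zeta)/j(\e)^2\to C_1|\zeta|^{2a}$ in $C^2_{\rm loc}(\R\setminus\{0\})$. This proves (i) and (ii). Part (iii) follows from the two leading terms and $\sqrt{1+y}=1+y/2+O(y^2)$. \qed

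\end{document}
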